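\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\res}{\llcorner}
\newcommand{\bt}{\mathbf t}
\newcommand{\Rot}{\mathsf R}

\title[Critical points of phase-field fracture in planar elasticity]{Critical points of the phase-field model of fracture in planar linearized elasticity: sharp cracks and Griffith's criterion}
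\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study critical points $(u_\e,v_\e)$ of the Ambrosio--Tortorelli functional of planar linearized elasticity, with no assumption of minimality, stability or convergence of the energy. Under a uniform energy bound, we prove that the damaged regions converge to a closed rectifiable crack of finite length, away from which the displacements converge strongly, up to rigid motions. If $u_\e$ is also bounded in $L^p$ for some $p>2$, the limit obeys Griffith's criterion in $J$-integral form, with an effective toughness equal to $1$ when the phase-field energy converges. We also obtain the balance of forces normal to the crack, which contains an explicit term due to a possible residual traction.
\end{abstract}

\maketitle

\section{Introduction}

In the variational theory of brittle fracture \cite{FM}, the state of an elastic body results from a balance between the energy stored in the bulk and the size of the cracks. Let $\Omega\subset\R^2$ be a bounded open set, let $\CC$ be an elasticity tensor, and put $Q(\xi)=\CC\xi:\xi$. The Griffith energy of a displacement $u\in GSBD^2(\Omega)$, with symmetric gradient $e(u)$ and jump set $J_u$, is
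\[
\mathcal G(u)=\int_\Omega Q(e(u))\,dx+\HH^1(J_u).
\]
In computations, $\mathcal G$ is usually replaced, following \cite{AT,BFM}, by the Ambrosio--Tortorelli functional
\begin{equation}\label{AT}
AT_\e(u,v)=\int_\Omega(\eta_\e+v^2)Q(e(u))\,dx+\int_\Omega\Big(\e|\nabla v|^2+\frac{(1-v)^2}{4\e}\Big)dx .
\end{equation}
The phase field $v$ equals $1$ in sound material and $0$ in broken material, and $\eta_\e>0$ is a small residual stiffness. For $\eta_\e\ll\e$, the functionals $AT_\e$ $\Gamma$-converge to $\mathcal G$ \cite{C,I,CC}, which justifies the model for global minimizers.

However, $AT_\e$ is not convex, and the usual algorithms are only guaranteed to reach critical points \cite{B}. Two questions then arise. Does the damage of a family of critical points with bounded energy localize on a sharp crack? If so, does this crack satisfy Griffith's criterion, that is, the equality of the energy release rate and the toughness?

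For phase transitions, the corresponding compactness theory is due to Hutchinson and Tonegawa \cite{HT} in the scalar case, and to Bethuel \cite{Be} for planar systems. For fracture, the available results concern scalar displacements. Francfort, Le and Serfaty \cite{FLS} treated dimension one. In any dimension, Babadjian, Millot and Rodiac \cite{BMR} proved that limits are critical for inner variations, provided the whole energy converges. In the plane, Babadjian, Rakovsky and Rodiac \cite{BRR} showed that convergence of the phase-field energy suffices. In linearized elasticity, the convergence theorems we know of rest on minimality, including the recent one of Duong and Friedrich \cite{DF} on quasistatic evolutions. Sicsic and Marigo \cite{SM} derived Griffith's law from gradient damage models, but under a priori assumptions on the structure of the damaged zone.

The scalar arguments do not extend to elasticity. They pass to the limit in the stress-energy tensor, which is bounded in $L^1$ by the energy. In elasticity this tensor contains the full gradient of $u_\e$, whereas the energy controls only the symmetric part, and Korn's inequality fails in cracked domains. Even for almost-minimizers of $\mathcal G$, the square integrability of $\nabla u$ is a recent result \cite{LLL}. In addition, the displacement obeys no maximum principle, and no monotonicity formula is available.

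In this article we answer both questions in the plane. Theorem \ref{thm1} shows that the energy bound alone forces the damage onto a closed rectifiable set of finite length. Theorem \ref{thm2} establishes Griffith's criterion, with an effective toughness, for displacements bounded in $L^p$ with $p>2$. Neither theorem assumes convergence of the energy or a bound on $\nabla u_\e$. We do not prove that the limit crack is free of traction; Remark \ref{rem:open} explains what this leaves open.

We end the introduction with our notation.

\subsection*{Linear algebra}
We write $(a\otimes b)_{ij}=a_ib_j$, $a\times b=a_1b_2-a_2b_1$ and $a^\perp=\Rot a$, where $\Rot$ is the rotation by $\pi/2$. We use $(\nabla u)_{ij}=\partial_ju_i$, and the divergence of a matrix field is taken row by row. The tensor $\CC$ is a symmetric positive definite operator on symmetric matrices. It is \emph{isotropic} if $\CC\xi$ is a fixed linear combination of $\xi$ and $(\tr\xi)\,{\rm Id}$. A \emph{rigid motion} is an affine map with skew-symmetric gradient. Unless stated otherwise, $C$ and $c$ are positive constants depending only on $\CC$.

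\subsection*{Measures}
We refer to \cite{AFP} for rectifiable sets, densities and sets of finite perimeter. The Lebesgue measure of $Z$ is $|Z|$. Integrals over curves are taken with respect to $\HH^1$, and $n$ denotes the outer normal of a domain. On a rectifiable set, $\tau$ is a unit tangent, $\nu=\tau^\perp$, and $[f]=f^+-f^-$, where $f^+$ is the limit from the side into which $\nu$ points.

\subsection*{Functional spaces}
The space $GSBD$ is defined by one-dimensional slicing in \cite{DM}, where it is also proved that $J_u$ is countably rectifiable. The space $GSBD^2$ consists of those $u\in GSBD$ with $e(u)\in L^2$ and $\HH^1(J_u)<\infty$.

\section{Setting of the problem and statement of the main results}

We assume throughout that $0<\eta_\e\le1$ and $\eta_\e\to0$. Our results are interior, so no boundary condition is imposed.

\begin{definition}
A \emph{critical point} of $AT_\e$ is a pair $(u_\e,v_\e)\in C^\infty(\Omega;\R^2\times[0,1])$ such that
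\begin{equation}\label{EL}
\begin{cases}
\dive\sigma_\e=0,\qquad \sigma_\e:=(\eta_\e+v_\e^2)\,\CC e(u_\e),\\[2pt]
-\e\Delta v_\e+v_\e Q(e(u_\e))=\dfrac{1-v_\e}{4\e}.
\end{cases}
\end{equation}
\end{definition}

Smoothness is not a restriction. For a weak solution with $0\le v_\e\le1$, Meyers' estimate gives $\nabla u_\e\in L^r_{\rm loc}$ for some $r>2$. Hence $v_\e$ is H\"older continuous, and Schauder theory applies. The bounds on $v_\e$ follow from the maximum principle under the usual boundary conditions.

We set
\[
W_\e=\sigma_\e:e(u_\e),\qquad s_\e=\e|\nabla v_\e|^2+\frac{(1-v_\e)^2}{4\e},\qquad z_\e=\frac{(1-v_\e)^2}{2\e},
\]
and we consider a sequence $\e\to0$ of critical points with
\begin{equation}\label{bound}
\Lambda:=\sup_\e AT_\e(u_\e,v_\e)<\infty .
\end{equation}
After extraction, $W_\e$, $s_\e$ and $z_\e$ converge weakly$^*$ in $\Omega$ to measures $\lambda$, $\beta$ and $\zeta$, respectively. We put $\mu=\lambda+\beta$.

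\begin{theorem}\label{thm1}
Assume \eqref{bound}. There are a relatively closed, countably $\HH^1$-rectifiable set $K\subset\Omega$ with $\HH^1(K)\le C\Lambda$, and a function $u\in GSBD^2(\Omega)\cap C^\infty(\Omega\setminus K;\R^2)$, such that the following holds along a subsequence.
\begin{enumerate}[label=(\roman*)]
\item $v_\e\to1$ locally uniformly in $\Omega\setminus K$. Conversely, for each $t\in(0,1)$, every point of $K$ is a limit of points $x_\e$ with $v_\e(x_\e)\le t$.
\item For each connected component $O$ of $\Omega\setminus K$, there are rigid motions $a_\e$ such that $u_\e-a_\e\to u$ strongly in $H^1_{\rm loc}(O)$.
\item $\sigma_\e\wto\sigma:=\CC e(u)$ in $L^2(\Omega)$, and $\dive\sigma=0$ in $\Omega$. In $\Omega\setminus K$ one has $\beta=0$ and $\lambda=Q(e(u))\LL^2$.
\end{enumerate}
\end{theorem}

To state Griffith's criterion we use the Eshelby tensor
\[
\Sigma=\Sigma(u)=Q(e(u))\,{\rm Id}-2\nabla u^T\sigma\qquad\text{in }\Omega\setminus K .
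\]
Its flux through a contour is Rice's $J$-integral \cite{R}. We also need a notion of traction on a rough crack. Since $\dive\sigma=0$, we can write locally $\sigma=\nabla P\,\Rot$ with $P\in H^1$, and $P$ has a precise value $\HH^1$-a.e.

\begin{definition}
The \emph{traction} at $x\in K$ is the approximate limit, with respect to $\HH^1\res K$,
\[
\bt(x)=-\operatorname*{ap\,lim}_{K\ni y\to x}\frac{P(y)-P(x)}{(y-x)\cdot\tau(x)},
\]
whenever it exists.
\end{definition}

If $\sigma$ is continuous up to a smooth arc of $K$, then $\bt=\sigma\nu$ there. Along a traction-free arc, $P$ is constant and $\bt=0$.

\begin{theorem}\label{thm2}
Assume \eqref{bound} and
\begin{equation}\label{Lp}
\sup_\e\|u_\e\|_{L^p(\Omega)}<\infty\qquad\text{for some }p>2 .
\end{equation}
Then one can take $a_\e=0$ in Theorem \ref{thm1}. Moreover, there are a set $K^*\subset K$ with $\HH^1(K\setminus K^*)=0$ and functions $\theta,\omega:K^*\to\R$ with the following properties.
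\begin{enumerate}[label=(\roman*)]
\item $\theta$ is the density of $\zeta$ with respect to $\HH^1\res K$, and $\theta\ge c>0$.
\item Let $U\Subset\Omega$ be bounded by a $C^1$ Jordan curve which meets $K$ transversally at finitely many points, all in $K^*$. Then $\Sigma n$ is integrable on $\partial U$, and
\begin{equation}\label{law}
\int_{\partial U}\Sigma n+\sum_{x\in K\cap\partial U}\big(\theta(x)\tau(x)+\omega(x)\nu(x)\big)=0,
\end{equation}
where $\tau(x)$ is oriented out of $U$.
\item $\omega=0$ on $K^*\setminus J_u$. On $K^*\cap J_u$ the traction exists, $[u]\cdot\bt$ is the density of $\lambda$ with respect to $\HH^1\res K$, and $|\omega-2\,\bt\times[u]|\le C\,[u]\cdot\bt$. If $\CC$ is isotropic, then $\omega=2\,\bt\times[u]$.
\end{enumerate}
\end{theorem}

By the area formula, almost every circle with a given center, bounding a disc compactly contained in $\Omega$, is admissible in (ii). Suppose that $\partial U$ surrounds a crack tip and meets $K$ only at $x$. The tangential component of \eqref{law} is then Griffith's criterion
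\[
-\tau(x)\cdot\int_{\partial U}\Sigma n=\theta(x),
\]
and it holds whatever the traction is. The normal component of \eqref{law} governs the direction of the crack. Under further assumptions we recover the classical statements.

\begin{corollary}\label{cor}
In the setting of Theorem \ref{thm2}, the following holds.
\begin{enumerate}[label=(\alph*)]
\item If $\int_\Omega s_\e\,dx\to\HH^1(J_u)$, then $\HH^1(K\setminus J_u)=0$ and $\theta=1$ a.e.\ on $K$.
\item If $\omega=0$ a.e.\ on $K$ and $\Sigma\in L^1_{\rm loc}(\Omega)$, then $\zeta=\theta\,\HH^1\res K$ and
\[
\int_\Omega\Sigma:\nabla X\,dx+\int_K\theta\,\tau\otimes\tau:\nabla X\,d\HH^1=0\qquad\text{for all }X\in C^1_c(\Omega;\R^2).
\]
\item The assumptions of (b) hold if $\int_\Omega W_\e\,dx\to\int_\Omega Q(e(u))\,dx$ and $(\eta_\e+v_\e^2)|\nabla u_\e|^2$ is bounded in $L^1(\Omega)$.
\end{enumerate}
\end{corollary}

\begin{remark}\label{rem:open}\rm
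Our assumptions allow $\eta_\e\sim\e$. In that regime the $\Gamma$-limit contains a cohesive term \cite{FI}, so one should not expect $\bt=0$. We do not know whether $\bt=0$ when $\eta_\e\ll\e$; the analogous question for scalar displacements is left open in \cite{BRR}. We do not claim that $\theta$ is an integer, nor, outside Corollary \ref{cor}, that $\zeta\ll\HH^1\res K$.
\end{remark}

We now describe the proofs. In the plane, the elastic part of the stress-energy tensor has zero trace, so the trace of the whole tensor is $z_\e$. This fact is used in \cite{BRR} to identify the tension of a scalar crack, and it identifies $\theta$ here. Since our tensor is not bounded in $L^1$, we evaluate it only on selected contours, on which the Korn inequality of \cite{CCS} controls the rotation. The use of Pohozaev's identity on selected circles follows \cite{Be}. These tools are collected in Section \ref{sec:prel}.

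In Section \ref{sec:small} we prove a clearing-out result. Below the scale $\e$, Pohozaev's identity bounds the normal derivative of $v_\e$ by its tangential derivative, and this excludes small damaged spots. Above the scale $\e$, we argue by compactness, as is done for minimizers in \cite{DCL,CFI}, with conservation laws in place of competitors. Theorem \ref{thm1} is proved in Section \ref{sec:thm1}. Rectifiability comes from the projection theorem, as it does for defect measures of harmonic maps \cite{L}. In Section \ref{sec:thm2} we write the stress-energy tensor as the sum of an $L^1$-bounded term and the divergence of $2u_\e\otimes\sigma_\e$. Its potential then has a limit, whose jump across $K$ we compute on small rectangles.

\section{Preliminary results}\label{sec:prel}

In this section and the next, $(u,v)$ solves \eqref{EL} for fixed $\e>0$ and $\eta\in(0,1]$. We drop the index $\e$, write $Q$ for $Q(e(u))$, and set $E(U)=\int_U(W+s)\,dx$. The system is unchanged when a rigid motion is subtracted from $u$. It is also invariant under the scaling
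\[
u\mapsto r^{-1/2}u(x_0+r\,\cdot),\qquad v\mapsto v(x_0+r\,\cdot),\qquad \e\mapsto\e/r,
\]
which divides the energy by $r$.

We begin with the conservation laws, which are classical in elasticity \cite{KS}. The stress-energy tensor is
\[
T=(W+s)\,{\rm Id}-2\nabla u^T\sigma-2\e\nabla v\otimes\nabla v .
\]

\begin{lemma}\label{lem:cons}
One has $\dive T=0$, $\tr T=z$ and $W=\dive(\sigma u)$. Hence, for every Lipschitz domain $U\Subset\Omega$ and every $x_0\in\R^2$,
\begin{equation}\label{poho}
\int_UW\,dx=\int_{\partial U}u\cdot\sigma n,\qquad \int_Uz\,dx=\int_{\partial U}(x-x_0)\cdot Tn .
\end{equation}
Both identities remain true if $u$ is replaced by $u-a$, also inside $T$, for a rigid motion $a$.
\end{lemma}

\begin{proof}
Using $\dive\sigma=0$, one computes
\[
\dive T=2\Big(vQ-\frac{1-v}{4\e}-\e\Delta v\Big)\nabla v=0 .
\]
Since $\tr(\nabla u^T\sigma)=W$, we have $\tr T=2s-2\e|\nabla v|^2=z$. The remaining claims follow from the divergence theorem.
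\end{proof}

The next lemma shows that little phase-field energy is carried by the region where $v$ is close to $1$.

\begin{lemma}\label{lem:test}
For $0\le\varphi\in C^1_c(\Omega)$ and $\delta\in(0,1]$,
\begin{gather}
\Big|\int s\varphi\,dx-\int v(1-v)Q\varphi\,dx\Big|\le\e\int s|\nabla\varphi|\,dx,\label{test1}\\
\int_{\{1-v<\delta\}}s\varphi\,dx\le\delta\int(W+s)\varphi\,dx+2\e\int s|\nabla\varphi|\,dx.\label{test2}
\end{gather}
Moreover, $\int_{B_\e(x)}s\le C\e$ whenever $B_{2\e}(x)\subset\Omega$.
\end{lemma}

\begin{proof}
Note that $(1-v)|\nabla v|\le s$. Testing the equation for $v$ with $(1-v)\varphi$ gives \eqref{test1}. Since $vQ=v^2Q+v(1-v)Q$, it follows that
\[
\int vQ\varphi\le\int(W+s)\varphi+\e\int s|\nabla\varphi| .
\]
Testing with $\min(1-v,\delta)\varphi$ gives
\[
\int_{\{1-v<\delta\}}s\varphi\le\delta\int vQ\varphi+\e\int s|\nabla\varphi|,
\]
and \eqref{test2} follows. Finally, testing with $v\varphi$ gives
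\[
\e\int|\nabla v|^2\varphi\le\int\frac{v(1-v)}{4\e}\varphi+\frac\e2\int v^2\Delta\varphi .
\]
A smooth cut-off function between $B_\e(x)$ and $B_{2\e}(x)$ yields the last claim.
\end{proof}

We shall use the following result of Cagnetti, Chambolle and Scardia \cite[Theorems 1.1 and 4.1]{CCS}, combined here with the classical Korn inequality.

\begin{proposition}\label{korn}
Let $U\subset\R^2$ be a bounded connected Lipschitz open set and let $w\in GSBD^2(U)$. There are a set $Z\subset U$, a function $\tilde w\in H^1(U;\R^2)$ with $\tilde w=w$ in $U\setminus Z$, and a rigid motion $a$, such that
\[
\Per(Z;U)\le C\HH^1(J_w),\qquad |Z|\le C\HH^1(J_w)^2,\qquad \int_U|\nabla\tilde w-\nabla a|^2\le C\int_U|e(w)|^2 .
\]
The constant depends only on $U$ and is invariant under dilations.
\end{proposition}

In the plane, most concentric contours avoid such an exceptional set.

\begin{lemma}\label{lem:slice}
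Let $\varrho(x)=|x|$ or $\varrho(x)=\max(|x_1|,|x_2|)$, and let $A=\{r_1<\varrho<r_2\}$ with $r_1>0$. Let $Z\subset A$ have finite perimeter in $A$. Then the set of $r\in(r_1,r_2)$ such that $\HH^1(Z\cap\{\varrho=r\})>0$ has measure at most $\Per(Z;A)+|Z|/r_1$.
\end{lemma}

\begin{proof}
For a.e.\ $r$, the restriction of $\mathbf 1_Z$ to the closed curve $\{\varrho=r\}$ has bounded variation, and the integral in $r$ of these variations is at most $\Per(Z;A)$. Each variation is either $0$ or at least $2$. In the first case, the curve lies inside or outside $Z$, up to a null set. By the coarea formula, the radii for which it lies inside form a set of measure at most $|Z|/r_1$.
\end{proof}

\section{Analysis of solutions with small energy}\label{sec:small}

We first work below the internal length.

\begin{proposition}\label{prop:sub}
There is $\delta_0>0$ such that, if $B_{2\e}(x_0)\subset\Omega$ and
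\[
\delta:=\e^{-2}\int_{B_{2\e}(x_0)}(1-v)\,dx\le\delta_0,
\]
then $1-v(x_0)\le C\delta^{1/3}$.
\end{proposition}

\begin{proof}
By scaling we assume $\e=1$ and $x_0=0$. We may suppose $\delta>0$, and we put $\kappa=\delta^{1/3}$.

\smallskip
\emph{Step 1: representation of $v$.} Let $m=vQ\,\LL^2\res B_{3/2}$. Testing $\Delta v=vQ-(1-v)/4$ with a cut-off function gives $m(\R^2)\le C\delta$. Write
\begin{equation}\label{rep}
v(x)-1=\frac1{2\pi}\int\log|x-y|\,dm(y)+H(x)\qquad\text{in }B_{3/2}.
\end{equation}
Then $\|H\|_{L^1}\le C\delta$ and $\|\Delta H\|_{L^3}\le\kappa$, so $|H|+|\nabla H|\le C\kappa$ in $B_1$. It follows that
\begin{equation}\label{gradL1}
\int_{B_R}|\nabla v|\,dx\le C\kappa R\qquad\text{for }R\le1 .
\end{equation}
Let $\bar v(r)$ be the mean of $v$ on $\partial B_r$. The mean of $\log|\cdot-y|$ on this circle is $\log\max(r,|y|)$, and $\delta\log(1/\kappa)\le C\kappa$. Hence
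\begin{equation}\label{mean}
1-\bar v(r)\le C\kappa+\frac1{2\pi}\int_r^\kappa m(B_R)\,\frac{dR}R\qquad\text{for }0<r\le\kappa .
\end{equation}
For $\delta_0$ small, we thus have $\bar v(\kappa)>3/4$. Let $r_*<\kappa$ be the infimum of those $r>0$ such that $\bar v\ge3/4$ on $[r,\kappa]$.

\smallskip
\emph{Step 2: choice of circles.} Put
\[
D(R)=\int_{B_R}v^2Q\,dx\le C\delta,\qquad k(q)=\min(q,1/q).
\]
Fix $R\in(r_*,\kappa]$. By \eqref{gradL1} and Poincar\'e's inequality, $|\{v\le1/2\}\cap B_R|\le C\kappa R^2$. By the coarea formula, there is $t\in(1/4,1/2)$ with $\Per(\{v>t\};B_R)\le C\kappa R$.

Apply Proposition \ref{korn} to $u\mathbf 1_{\{v>t\}}$ in $B_R\setminus\overline B_{R/2}$, and apply Lemma \ref{lem:slice} to $Z\cup\{v\le t\}$. Outside a set of radii $r\in(R/2,R)$ of measure $C\kappa R$, we have $\nabla u=\nabla\tilde w$ a.e.\ on $\partial B_r$. Moreover,
\[
\int_{B_R\setminus B_{R/2}}|\nabla\tilde w-\nabla a|^2\le C\big(D(R)-D(R/2)\big).
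\]

Next, let $|y|\ne r$ and $q=k(|y|/r)$. The Fourier expansion of the logarithm shows that the tangential derivative on $\partial B_r$ satisfies
\[
r\int_{\partial B_r}\big|\partial_\tau\log|\cdot-y|\big|^2=\frac{\pi q^2}{1-q^2}.
\]
The average of $q(1-q)^{-1/2}$ over $r\in(R/2,R)$ is at most $Ck(|y|/R)$. We use \eqref{rep}, Minkowski's inequality and Chebyshev's inequality. For $\delta_0$ small, they provide one radius $r\in(R/2,R)$ such that
\begin{gather}
r\int_{\partial B_r}|\nabla u-\nabla a|^2\le C\big(D(R)-D(R/2)\big),\label{circ1}\\
\Big(r\int_{\partial B_r}|\partial_\tau v|^2\Big)^{1/2}\le C\int k(|y|/R)\,dm(y)+CR .\label{circ2}
\end{gather}

\smallskip
\emph{Step 3: decay of $D$.} Add a constant to $a$ so that $u-a$ has zero mean on $\partial B_r$. Since $|\sigma|\le C|\nabla u-\nabla a|$, the first identity in \eqref{poho}, Poincar\'e's inequality on the circle and \eqref{circ1} give
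\[
D(R/2)\le C\big(D(R)-D(R/2)\big).
\]
Filling the hole and iterating, we find $\alpha>0$, depending only on $\CC$, such that
\begin{equation}\label{Ddecay}
D(R)\le C\delta\,(R/\kappa)^{2\alpha}\qquad\text{for }R\in(r_*,\kappa].
\end{equation}

\smallskip
\emph{Step 4: conclusion.} Apply the second identity in \eqref{poho} to $u-a$ on $B_r$. Its left-hand side is nonnegative, so by \eqref{circ1}
\[
r\int_{\partial B_r}|\partial_nv|^2\le r\int_{\partial B_r}|\partial_\tau v|^2+CD(R)+CR^2 .
\]
The equation for $v$ gives $m(B_r)\le\int_{\partial B_r}\partial_nv+Cr^2$. With the Cauchy--Schwarz inequality and \eqref{circ2}, we obtain
\[
m(B_{R/2})\le C\Big(\int k(|y|/R)\,dm(y)+D(R)^{1/2}+R\Big)\qquad\text{for }R\in(r_*,\kappa].
\]
We integrate this with respect to $dR/R$, using \eqref{Ddecay} and $\int_0^\infty k(|y|/R)\,dR/R=2$. The result is
\[
\int_{r_*}^\kappa m(B_R)\frac{dR}R\le C\delta+\int_{r_*}^\kappa m(B_{R/2})\frac{dR}R\le C(\delta+\delta^{1/2}+\kappa)\le C\kappa .
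\]
By \eqref{mean}, $1-\bar v\le C\kappa$ on $(r_*,\kappa]$. For $\delta_0$ small this forces $r_*=0$, and letting $r\to0$ ends the proof.
\end{proof}

As a consequence, the potential term controls the phase-field energy in the damaged region.

\begin{lemma}\label{lem:cover}
Let $\delta\in(0,1)$, and let $U$ be a set whose $3\e$-neighborhood $U'$ lies in $\Omega$. Then
\[
\int_{U\cap\{1-v\ge\delta\}}s\,dx\le C_\delta\int_{U'}z\,dx .
\]
\end{lemma}

\begin{proof}
Let $\{x_i\}$ be a maximal $\e$-separated subset of $U\cap\{1-v\ge\delta\}$. The balls $B_\e(x_i)$ cover this set, and the balls $B_{2\e}(x_i)$ have bounded overlap. Proposition \ref{prop:sub} and the Cauchy--Schwarz inequality give $\int_{B_{2\e}(x_i)}z\ge c_\delta\e$. Lemma \ref{lem:test} gives $\int_{B_\e(x_i)}s\le C\e$. It remains to sum over $i$.
\end{proof}

We turn to scales larger than $\e$.

\begin{lemma}\label{lem:decay}
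There are $b\in(0,1/4)$ and $\delta_1\in(0,1)$ with the following property. If $B_r(x_0)\Subset\Omega$, $\e\le\delta_1r$ and $E(B_r(x_0))\le\delta_1r$, then
\[
E(B_{br}(x_0))\le b^{3/2}E(B_r(x_0)).
\]
\end{lemma}

\begin{proof}
By Korn's inequality and interior estimates, solutions of $\dive\CC e(w)=0$ in $B_1$ satisfy
\[
\int_{B_b}Q(e(w))\le C_0b^2\int_{B_1}Q(e(w))\qquad\text{for }b\le1/4 .
\]
Fix $b$ with $C_0b^2<b^{3/2}$. If the lemma fails, scaling gives solutions $(u_j,v_j)$ near $\overline B_1$ with $\e_j\to0$, $\eta_j\to\eta_\infty\in[0,1]$ and energies $0<E_j\to0$ in $B_1$, whose energy in $B_b$ exceeds $b^{3/2}E_j$.

\smallskip
\emph{Step 1: compactness.} Let $d_j=E_j^{1/4}$. Since $\int_{B_1}(1-v_j)|\nabla v_j|\le E_j$, there is $t_j\in(1-2d_j,1-d_j)$ with
\[
\Per(\{v_j>t_j\};B_1)\le E_j^{1/2}.
\]
Also $|\{v_j\le t_j\}|\le4\e_jE_j^{1/2}$. Apply Proposition \ref{korn} to $u_j\mathbf 1_{\{v_j>t_j\}}$, and subtract a rigid motion from $u_j$. We obtain sets $Z_j\supset\{v_j\le t_j\}$ whose area and perimeter in $B_1$ tend to $0$, and a bounded sequence $w_j$ in $H^1(B_1)$, such that $u_j=E_j^{1/2}w_j$ outside $Z_j$.

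After extraction, $w_j\wto w$ in $H^1(B_1)$. Since $|Z_j|\to0$ and $v_j\to1$ in measure, we have in $L^2(B_1)$
\begin{equation}\label{weakc}
\Big(\frac{\eta_j+v_j^2}{E_j}\Big)^{1/2}e(u_j)\wto(1+\eta_\infty)^{1/2}e(w),\qquad
\hat\sigma_j:=\frac{\sigma_j}{E_j^{1/2}}\wto\hat\sigma:=(1+\eta_\infty)\CC e(w).
\end{equation}
Thus $\dive\CC e(w)=0$, and $\hat W:=\hat\sigma:e(w)$ satisfies $\int_{B_1}\hat W\le1$. By Lemma \ref{lem:slice}, there are sets $I_j\subset(1/2,1)$ with $|I_j|\to1/2$ such that $\HH^1(Z_j\cap\partial B_r)=0$ for all $r\in I_j$.

\smallskip
\emph{Step 2: the elastic energy.} Integrate the first identity in \eqref{poho} over $r\in I_j$. Since $w_j\to w$ strongly in $L^2(B_1)$,
\[
\int_{I_j}\int_{B_r}\frac{W_j}{E_j}\,dx\,dr=\int_{\{|x|\in I_j\}}w_j\cdot\hat\sigma_j\frac x{|x|}\,dx\longrightarrow\int_{1/2}^1\int_{B_r}\hat W\,dx\,dr .
\]
Hence $\int\chi W_j/E_j\to\int\chi\hat W$, where $\chi(x)=\min(1/2,1-|x|)$. Therefore both convergences in \eqref{weakc} are strong in $L^2_{\rm loc}(B_1)$, and $W_j/E_j\to\hat W$ in $L^1_{\rm loc}(B_1)$.

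\smallskip
\emph{Step 3: the phase-field energy.} Integrate the second identity in \eqref{poho} over $r\in I_j'=I_j\cap(1/2,3/4)$. On the corresponding circles, $1-v_j<2d_j$ a.e. By \eqref{test2}, the phase-field terms of $T_j$ thus contribute at most $C(d_j+\e_j)E_j$. Hence
\[
\frac{|I'_j|}{E_j}\int_{B_{1/2}}z_j\,dx\le\int_{\{|x|\in I_j'\}}x\cdot\Big(\frac{W_j}{E_j}{\rm Id}-2\nabla w_j^T\hat\sigma_j\Big)\frac x{|x|}\,dx+o(1).
\]
By Step 2, the integral on the right converges to the same expression for $w$, taken over $B_{3/4}\setminus B_{1/2}$. This limit is zero, because $\hat W{\rm Id}-2\nabla w^T\hat\sigma$ has zero divergence and zero trace. So $\int_{B_{1/2}}z_j=o(E_j)$.

Lemma \ref{lem:cover} and \eqref{test2} now give
\[
\limsup_jE_j^{-1}\int_{B_{1/4}}s_j\,dx\le\delta\qquad\text{for every }\delta>0 .
\]
Consequently the energy in $B_b$, divided by $E_j$, converges to $\int_{B_b}\hat W\le C_0b^2<b^{3/2}$. This is a contradiction.
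\end{proof}

\begin{proposition}[Clearing-out]\label{prop:clear}
There is $\delta_*>0$ such that, if $B_r(x_0)\Subset\Omega$, $\e\le\delta_*r$ and $E(B_r(x_0))\le\delta_*r$, then
\[
1-v\le C(\e/r)^{1/12}\qquad\text{in }B_{r/2}(x_0).
\]
\end{proposition}

\begin{proof}
Let $\delta_*\le\delta_1/4$ and $x\in B_{r/2}(x_0)$. Lemma \ref{lem:decay} applies successively to the balls of center $x$ and radius $b^ir/2$, as long as this radius is at least $\e/\delta_1$. It gives $E(B_{2\e}(x))\le C\delta_*r(\e/r)^{3/2}$. Hence
\[
\e^{-2}\int_{B_{2\e}(x)}(1-v)\le C\big(E(B_{2\e}(x))/\e\big)^{1/2}\le C\delta_*^{1/2}(\e/r)^{1/4}.
\]
For $\delta_*$ small, Proposition \ref{prop:sub} applies.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec:thm1}

We return to the sequence $(u_\e,v_\e)$. From \eqref{test2} and Lemma \ref{lem:cover} with $\delta=1/2$, we get $\beta\le\mu/2+C\zeta$. Thus
\begin{equation}\label{mucontrol}
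\mu\le2\lambda+C\zeta .
\end{equation}
We define
\begin{equation}\label{defK}
K=\big\{x\in\Omega:\ \mu(\overline B_r(x))\ge\delta_*r\ \text{ whenever }\overline B_r(x)\subset\Omega\big\}.
\end{equation}
By \cite[Theorem 2.56]{AFP}, $\HH^1(K)\le C\Lambda$.

\begin{lemma}\label{lem:strong}
Let $O\subset\Omega$ be open and connected. Assume that, along a subsequence, $\liminf_\e\min_Fv_\e>0$ for every compact set $F\subset O$. After a further extraction, there are rigid motions $a_\e$ such that $u_\e-a_\e$ converges strongly in $H^1_{\rm loc}(O)$ to a smooth solution $w$ of $\dive\CC e(w)=0$. In $O$ one has $\beta=0$ and $\lambda=Q(e(w))\LL^2$. In particular, $O\cap K=\emptyset$.
\end{lemma}

\begin{proof}
By Korn's inequality, we may assume $u_\e-a_\e\wto w$ in $H^1_{\rm loc}(O)$. Since $v_\e\to1$ in measure, $\sigma_\e\wto\CC e(w)$. So $w$ solves the Lam\'e system and is smooth. For $\varphi\in C^1_c(O)$,
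\[
\int W_\e\varphi=-\int\sigma_\e(u_\e-a_\e)\cdot\nabla\varphi\longrightarrow\int Q(e(w))\varphi .
\]
Hence $(\eta_\e+v_\e^2)^{1/2}e(u_\e)\to e(w)$ strongly in $L^2_{\rm loc}(O)$, and the same holds for $e(u_\e)$. Korn's inequality gives strong convergence in $H^1_{\rm loc}(O)$, and \eqref{test1} gives $\beta=0$ in $O$. Finally, $\mu(\overline B_r(x))=O(r^2)$ for $x\in O$, so $x\notin K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
\emph{Step 1: convergence.} If $x\notin K$, then Proposition \ref{prop:clear} applies in a fixed ball around $x$ for all small $\e$. So $v_\e\to1$ uniformly near $x$. By Lemma \ref{lem:strong}, a neighborhood of $x$ is disjoint from $K$, and $K$ is relatively closed.

Suppose that, along a subsequence, $v_\e>t>0$ in a fixed ball. The same lemma shows that this ball does not meet $K$. This proves (i).

Applying the lemma to each component of $\Omega\setminus K$, with a diagonal extraction, defines $u$ and proves (ii). Since $|K|=0$ and $\sigma_\e$ is bounded in $L^2(\Omega)$, (iii) follows, and $e(u)\in L^2(\Omega)$.

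For every unit vector $\xi$, almost every line parallel to $\xi$ meets $K$ at finitely many points. Between these points, $u\cdot\xi$ has derivative $e(u)\xi\cdot\xi$, which is square integrable on almost every such line. Thus $u$ satisfies the slicing definition of $GSBD(\Omega)$ in \cite[Section 4]{DM}, with the bounding measure $|e(u)|\LL^2+\HH^1\res K$. Clearly $J_u\subset K$, so $u\in GSBD^2(\Omega)$.

\smallskip
\emph{Step 2: rectifiability.} Write $K=K_{\rm r}\cup K_{\rm u}$ as the disjoint union of a countably rectifiable set and a purely unrectifiable set. Suppose that $\HH^1(K_{\rm u})>0$. Since $J_u$ is rectifiable, $\HH^1(J_u\setminus K_{\rm r})=0$. By Besicovitch's projection theorem \cite[Theorem 18.1]{M}, we may choose orthonormal axes on which both projections of $K_{\rm u}$ are negligible.

By the standard density theorems, there is $x_0\in K_{\rm u}$ such that the squares $\Pi_r=x_0+(-r,r)^2$ satisfy
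\[
\HH^1(K_{\rm r}\cap\Pi_r)+\int_{\Pi_r}|e(u)|^2\,dx=o(r)\qquad\text{as }r\to0 .
\]
The set of $\rho\in(r/2,r)$ for which $\partial\Pi_\rho$ meets $K$ therefore has measure $o(r)$. Apply Proposition \ref{korn} to $u$ in $\Pi_r\setminus\overline\Pi_{r/2}$, and then Lemma \ref{lem:slice}. For small $r$, we find $\rho\in(r/2,r)$ and a rigid motion $a$ such that
\[
\partial\Pi_\rho\cap K=\emptyset,\qquad \rho\int_{\partial\Pi_\rho}|\nabla u-\nabla a|^2\le C\int_{\Pi_r}|e(u)|^2\,dx=o(r).
\]
We may assume that $u-a$ has zero mean on $\partial\Pi_\rho$.

A neighborhood of $\partial\Pi_\rho$ lies in one component of $\Omega\setminus K$. Let $a_\e$ be the rigid motions attached to this component. Apply \eqref{poho} to $u_\e-a_\e-a$ on $\Pi_{\rho'}$, and average over $\rho'$ in a short interval around $\rho$. By (ii) and (iii), we may let $\e\to0$, and then shrink the interval to $\rho$. This gives
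\[
\lambda(\Pi_{r/2})+\zeta(\Pi_{r/2})\le\int_{\partial\Pi_\rho}(u-a)\cdot\sigma n+\int_{\partial\Pi_\rho}(x-x_0)\cdot\Sigma(u-a)n\le C\rho\int_{\partial\Pi_\rho}|\nabla u-\nabla a|^2 .
\]
By \eqref{mucontrol}, $\mu(\Pi_{r/2})=o(r)$. This contradicts $x_0\in K$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec:thm2}

We now assume \eqref{Lp}, with $p<\infty$ without loss of generality. The rigid motions $a_\e$ are then bounded on each component, so after extraction their limits can be absorbed into $u$. Thus $u_\e\to u$ in $H^1_{\rm loc}(\Omega\setminus K)$ and in $L^2(\Omega)$.

The potentials used below are unique up to constants, and the closure of a Jordan domain $U\Subset\Omega$ has a simply connected neighborhood in $\Omega$. We may therefore assume that $\Omega$ is simply connected.

\subsection*{The potential of the stress-energy tensor}
Let $\operatorname{Div}(u\otimes\sigma)$ be the matrix with entries $\sum_k\partial_k(u_i\sigma_{kj})$. Since $\nabla u_\e^T=2e(u_\e)-\nabla u_\e$ and $\dive\sigma_\e=0$,
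\[
T_\e=S_\e+2\operatorname{Div}(u_\e\otimes\sigma_\e),\qquad S_\e:=(W_\e+s_\e){\rm Id}-4e(u_\e)\sigma_\e-2\e\nabla v_\e\otimes\nabla v_\e .
\]
We have $|S_\e|\le C(W_\e+s_\e)$. After extraction, $S_\e$ converges weakly$^*$ to a matrix-valued measure $S$, and
\begin{equation}\label{Salg}
\tr S=\zeta-2\lambda,\qquad |S-S^T|\le C\lambda .
\end{equation}
If $\CC$ is isotropic, then $e(u_\e)$ and $\sigma_\e$ commute, so $S=S^T$.

Since $\dive T_\e=0$, we can write $T_\e=\nabla Y_\e\,\Rot$. Define $q\in(1,2)$ by $1/q=1/2+1/p$. Then $u_\e\otimes\sigma_\e$ is bounded in $L^q$, and $L^1$ embeds locally in $W^{-1,q}$. So $\nabla Y_\e$ is locally bounded in $W^{-1,q}$. By Ne\v cas' inequality, after subtracting constants and extracting, $Y_\e\wto Y$ in $L^q_{\rm loc}(\Omega)$. In the limit,
\begin{equation}\label{Yeq}
DY\,\Rot=S+2\operatorname{Div}(u\otimes\sigma),\qquad \lambda=\dive(\sigma u)\qquad\text{in }\mathcal D'(\Omega).
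\end{equation}
By Theorem \ref{thm1}, $Y$ is smooth in $\Omega\setminus K$ and $\nabla Y\,\Rot=\Sigma$ there. Along a positively oriented contour, $\Sigma n$ and $\sigma n$ are thus the tangential derivatives of $Y$ and $P$.

\subsection*{Non-tangential limits}
For $\alpha\in(0,1)$ and a point $x$ at which $K$ has an approximate tangent, set
\[
\mathcal C^\pm_\alpha(x)=\{y:\ \pm(y-x)\cdot\nu(x)>\alpha|y-x|\}.
\]

\begin{lemma}\label{lem:nt}
For $\HH^1$-a.e.\ $x\in K$ there are vectors $u^\pm(x)$ and $Y^\pm(x)$ with the following properties, for every $\alpha\in(0,1)$. The cones $\mathcal C_\alpha^\pm(x)$ do not meet $K$ near $x$, and the function $\rho\mapsto\sup_{\mathcal C_\alpha^\pm(x)\cap\partial B_\rho(x)}|\nabla u|^2$ is integrable near $0$. As $y\to x$ in $\mathcal C^\pm_\alpha(x)$,
\begin{equation}\label{nt}
\begin{gathered}
Y(y)\to Y^\pm(x),\qquad |\nabla u(y)|=o(|y-x|^{-1/2}),\\
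|u(y)-u^\pm(x)|+|P(y)-P(x)|=o(|y-x|^{1/2}).
\end{gathered}
\end{equation}
Moreover, $u^+(x)\ne u^-(x)$ if and only if $x\in J_u$.
\end{lemma}

\begin{proof}
Since $K$ is rectifiable, for a.e.\ $x\in K$ the measures $r^{-1}\mu(x+r\,\cdot)$ converge to a finite multiple of $\HH^1\res\R\tau(x)$. Suppose that points $y_j\in K\cap\mathcal C^\pm_\alpha(x)$ converge to $x$, and let $r_j=|y_j-x|$. By \eqref{defK}, the closed ball of center $y_j$ and radius $\alpha r_j/2$ has $\mu$-measure at least $\delta_*\alpha r_j/2$. After rescaling, these balls stay away from the tangent line, which is a contradiction. So all the cones avoid $K$ near $x$. It follows that
\[
d(y):=\operatorname{dist}(y,K)\ge\alpha|y-x|/2\qquad\text{for }y\in\mathcal C_\alpha^\pm(x)\text{ near }x .
\]

Let $K_N$ be the set of $x\in K$ such that $\HH^1(K\cap B_r(x))\le Nr$ for all $r>0$. These sets exhaust $K$ up to a null set. For $y\in\Omega\setminus K$, the points $x\in K_N$ with $|x-y|\le2d(y)/\alpha$ form a set of measure at most $5Nd(y)/\alpha$. Since $|x-y|\ge d(y)$, Fubini's theorem gives
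\[
\int_{K_N}\int_{\{y\in\Omega:\ |x-y|\le2d(y)/\alpha\}}\frac{|e(u)(y)|^2}{|x-y|}\,dy\,d\HH^1(x)\le\frac{5N}\alpha\int_\Omega|e(u)|^2\,dy .
\]
Hence, for a.e.\ $x\in K$ and all $\alpha$, the function $|e(u)|^2/|\cdot-x|$ is integrable in $\mathcal C_\alpha^\pm(x)$ near $x$.

Fix such a point and one cone. For large $j$, let $A_j$ be the part of the cone where $2^{-j-1}\le|y-x|\le2^{-j}$. Let $f_j^2$ be the mean of $|e(u)|^2$ on the part of $\mathcal C^\pm_{\alpha/2}(x)$ where $2^{-j-2}\le|y-x|\le2^{-j+1}$. Then $\sum_j2^{-j}f_j^2<\infty$. Korn's inequality and interior estimates for the Lam\'e system give $\sup_{A_j}|\nabla^2u|\le C_\alpha2^jf_j$. Therefore $g_j=\sup_{A_j}|\nabla u|$ satisfies $g_j\le g_{j-1}+C_\alpha f_j$, that is,
\[
2^{-j/2}g_j\le2^{-1/2}\big(2^{-(j-1)/2}g_{j-1}\big)+C_\alpha2^{-j/2}f_j .
\]
Young's convolution inequality yields $\sum_j2^{-j}g_j^2<\infty$.

Since $|\nabla Y|\le C|\nabla u|^2$ and $|\nabla P|\le C|\nabla u|$, summing over $j$ gives the existence of the limits and the rates in \eqref{nt}. The two limits of $P$ agree with $P(x)$, because $\HH^1$-a.e.\ point is a Lebesgue point of $P\in H^1_{\rm loc}$. As $\alpha$ is arbitrary, $u^\pm(x)$ are the one-sided approximate limits of $u$, which gives the last claim.
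\end{proof}

\subsection*{The jump of the potential}
Let $S_K$, $\lambda_K$ and $\theta$ be the densities of $S$, $\lambda$ and $\zeta$ with respect to $\HH^1\res K$. By convention, we set $\bt=0$ on $K\setminus J_u$.

\begin{lemma}\label{lem:jump}
The traction exists $\HH^1$-a.e.\ on $J_u$. Moreover, $\HH^1$-a.e.\ on $K$,
\begin{equation}\label{jump}
S_K=[Y]\otimes\tau-2[u]\otimes\bt,\qquad \lambda_K=[u]\cdot\bt .
\end{equation}
\end{lemma}

\begin{proof}
By Egorov's theorem, $K$ is covered, up to a null set, by countably many compact sets $G\subset K$ with the following properties. Each $G$ lies in a $C^1$ curve $\Gamma$, whose continuous unit tangent is $\tau$. For $\alpha=1/2$, both the radius within which the cones avoid $K$ and the limits \eqref{nt} are uniform on $G$. The cones at nearby points of $G$ overlap, so $P$ is continuous on $G$.

Almost every $x_0\in G$ is a point of density one for $G$ in $\Gamma$, and satisfies
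\begin{equation}\label{leb}
\big|S-S_K(x_0)\HH^1\res\Gamma\big|(B_r(x_0))+\big|\lambda-\lambda_K(x_0)\HH^1\res\Gamma\big|(B_r(x_0))=o(r).
\end{equation}
Fix such a point, and choose coordinates with $x_0=0$, $\tau(x_0)=e_1$ and $\nu(x_0)=e_2$. Below, $u^\pm$, $Y^\pm$, $S_K$, $\lambda_K$ and $\tau$ are evaluated at $x_0$.

Let $\ell$ be small. Let $x,x'\in G$ be points near $x_0$ with abscissas $-\ell\le\xi<\xi'\le\ell$, and let $h\in(2\ell,3\ell)$. Put $\Pi=(\xi,\xi')\times(-h,h)$. Mollification and Fubini's theorem show that the divergence theorem applies to \eqref{Yeq} in $\Pi$, provided $\xi$, $\xi'$ and $h$ avoid a null set. It gives
\begin{equation}\label{gauss}
S(\Pi)=-\int_{\partial\Pi}Y\otimes n^\perp-2\int_{\partial\Pi}u\otimes\sigma n,\qquad \lambda(\Pi)=\int_{\partial\Pi}u\cdot\sigma n .
\end{equation}

The points $x$ and $x'$ split $\partial\Pi$ into an upper arc $\gamma^+$, running from $x'$ to $x$, and a lower arc $\gamma^-$, running from $x$ to $x'$. The vertical parts of $\gamma^\pm$ lie in $\mathcal C^\pm_{1/2}(x)$ and $\mathcal C^\pm_{1/2}(x')$. The horizontal part, corners included, lies in $\mathcal C^\pm_{1/2}(x_0)$. Comparing values at the corners, we deduce from \eqref{nt} that
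\[
\sup_{\gamma^\pm}|Y-Y^\pm|=o(1),\qquad \sup_{\gamma^\pm}|u-u^\pm|=o(\ell^{1/2}),\qquad \int_{\gamma^\pm}|\sigma|=o(\ell^{1/2})
\]
as $\ell\to0$, uniformly in $x$, $x'$ and $h$. Furthermore,
\[
\int_{\gamma^\pm}n^\perp=\mp(x'-x),\qquad \int_{\gamma^\pm}\sigma n=\mp\big(P(x')-P(x)\big),
\]
and $x'-x=(\xi'-\xi)\tau+o(\ell)$. It follows that
\begin{equation}\label{flux}
\begin{aligned}
\int_{\partial\Pi}Y\otimes n^\perp&=-(\xi'-\xi)[Y]\otimes\tau+o(\ell),\\
\int_{\partial\Pi}u\otimes\sigma n&=-[u]\otimes\big(P(x')-P(x)\big)+o(\ell).
\end{aligned}
\end{equation}
Combining \eqref{leb}, \eqref{gauss} and \eqref{flux}, we get
\begin{align*}
(\xi'-\xi)\big(S_K-[Y]\otimes\tau\big)&=2[u]\otimes\big(P(x')-P(x)\big)+o(\ell),\\
(\xi'-\xi)\lambda_K&=-[u]\cdot\big(P(x')-P(x)\big)+o(\ell).
\end{align*}

If $[u]=0$, choosing $\xi'-\xi\ge\ell$ gives \eqref{jump}. If $[u]\ne0$, set
\[
\bt_0=\frac{([Y]\otimes\tau-S_K)^T[u]}{2|[u]|^2}.
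\]
Let one of the two points tend to $x_0$, which is possible because $P$ is continuous on $G$ and $x_0$ is a density point. The first relation shows that
\[
P(y)-P(x_0)=-y_1\bt_0+o(|y_1|)
\]
for $y$ in a subset of $G$ of full measure. Hence the traction exists at $x_0$ and equals $\bt_0$. The two relations then reduce to \eqref{jump}.
\end{proof}

We also need the surface part of the $\Gamma$-liminf inequality, see \cite[(4.7)]{I} and \cite[(5.2b)]{CC}. Let $B\subset\Omega$ be a ball, let $\epsilon\to0$, and let $u_\epsilon\to u$ in $L^1(B)$. If $0\le\tilde v_\epsilon\le1$ and $\int_B\tilde v_\epsilon^2|e(u_\epsilon)|^2$ is bounded, then
\begin{equation}\label{liminf}
\HH^1(J_u\cap B)\le\liminf_{\epsilon\to0}\int_B\Big(\epsilon|\nabla\tilde v_\epsilon|^2+\frac{(1-\tilde v_\epsilon)^2}{4\epsilon}\Big)dx .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm2}]
Define $\omega=[Y]\cdot\nu$, which does not depend on the orientation of $\tau$. Take the trace in \eqref{jump} and compare with \eqref{Salg}. This gives $\theta-2\lambda_K=[Y]\cdot\tau-2\lambda_K$. Hence
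\begin{equation}\label{Yjump}
[Y]=\theta\tau+\omega\nu\qquad\HH^1\text{-a.e.\ on }K .
\end{equation}
The skew-symmetric part of \eqref{jump} reads
\[
\nu\cdot S_K\tau-\tau\cdot S_K\nu=\omega-2\,\bt\times[u].
\]
By \eqref{Salg}, the left-hand side is bounded in absolute value by $C\lambda_K=C[u]\cdot\bt$. It vanishes if $\CC$ is isotropic. This gives (iii) almost everywhere.

We next bound $\theta$ from below. By \eqref{defK}, the density of $\mu$ with respect to $\HH^1\res K$ is at least $\delta_*/2$. On $K\setminus J_u$ we have $\lambda_K=0$, so \eqref{mucontrol} gives $\theta\ge c$ a.e.\ there. For $J_u$, apply \eqref{liminf} to $\tilde v_\e=\min(2v_\e,1)$. Its phase-field energy density is at most $4s_\e\mathbf 1_{\{v_\e\le1/2\}}$. Lemma \ref{lem:cover} then gives $\HH^1\res J_u\le C\zeta$, so $\theta\ge c$ a.e.\ on $J_u$.

Let $K^*$ be the set of points at which these statements and Lemma \ref{lem:nt} hold. Then (i) and (iii) are proved.

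Let $U$ be as in (ii), with $\partial U$ positively oriented. Near a point $x\in K\cap\partial U$, the curve lies in cones $\mathcal C_\alpha^\pm(x)$, by transversality. So $\Sigma n$ is integrable on $\partial U$ by Lemma \ref{lem:nt}. When $\tau(x)$ points out of $U$, the curve passes at $x$ from $\mathcal C^-_\alpha(x)$ to $\mathcal C^+_\alpha(x)$. The total increment of $Y$ along the closed curve is zero, that is,
\[
\int_{\partial U}\Sigma n+\sum_{x\in K\cap\partial U}[Y](x)=0 .
\]
By \eqref{Yjump}, this is \eqref{law}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(a) By \eqref{liminf}, $\beta\ge\HH^1\res J_u$, and the assumption forces equality. Since $\zeta\le2\beta$ and $\theta\ge c$, the set $K\setminus J_u$ is negligible. On $J_u$, the limits of $\e|\nabla v_\e|^2$ and $(1-v_\e)^2/(4\e)$ have densities $1-\theta/2$ and $\theta/2$. Applying \eqref{liminf} with $\epsilon=k\e$, we get
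\[
k\Big(1-\frac\theta2\Big)+\frac\theta{2k}\ge1\qquad\text{a.e., for every rational }k>0 .
\]
Minimizing in $k$ gives $\theta(2-\theta)\ge1$, so $\theta=1$.

(b) Almost every line parallel to a coordinate axis meets $K$ transversally at finitely many points, all in $K^*$. On such a line, $Y$ is piecewise locally $W^{1,1}$, and its jumps are given by \eqref{Yjump}. By the area formula,
\[
DY=\nabla Y\,\LL^2+\theta\,\tau\otimes\nu\,\HH^1\res K .
\]
Therefore
\[
DY\,\Rot=\Sigma\,\LL^2+\theta\,\tau\otimes\tau\,\HH^1\res K .
\]
This measure is the distributional limit of $T_\e$. It thus has zero divergence and trace $\zeta$. Since $\tr\Sigma=0$, both claims follow.

(c) By Theorem \ref{thm1} and the assumptions, $(\eta_\e+v_\e^2)^{1/2}\CC e(u_\e)\to\sigma$ strongly in $L^2(\Omega)$, and $(\eta_\e+v_\e^2)^{1/2}\nabla u_\e\wto\nabla u$ weakly in $L^2(\Omega)$. In particular, $\Sigma\in L^1(\Omega)$. Moreover,
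\[
\operatorname{Div}(u\otimes\sigma)=\lim_\e\nabla u_\e\,\sigma_\e=\nabla u\,\sigma\in L^1(\Omega).
\]
At a.e.\ $x_0\in K$, the second integral in \eqref{flux} is therefore $o(\ell)$. This gives $[u]\otimes\bt=0$ a.e.\ on $K$, and $\omega=0$ by Theorem \ref{thm2}(iii).
\end{proof}

\end{document}
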